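\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}[ltheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\set}[2]{\{#1 : #2\}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title[Unique Polish topologies on endomorphism monoids]{A short proof of the uniqueness of Polish topologies on endomorphism monoids}
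\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliott, Jonu\v{s}as, Mitchell, P\'eresse, and Pinsker proved that the endomorphism monoids of the random graph, the random directed graph, the random partial order, and several other structures carry only one Polish semigroup topology. We give a short, self-contained proof of this result and of the two general theorems behind it. The longest part of the original argument, which establishes property \textbf{X}, is replaced by an application of the Baire category theorem and two recursions on finite sets. The new argument applies to every closed transformation monoid that has an oligomorphic group of units and satisfies one gluing condition.
\end{abstract}

\maketitle

\section{Introduction}

If $X$ is a countably infinite set, then the monoid $X^X$ of all maps from $X$ to itself carries the \emph{pointwise topology}, generated by the sets $U_{a,b}=\set{s}{(a)s=b}$ for $a,b\in X$. This topology is Polish, and it is a \emph{semigroup topology}, meaning that composition is continuous. The same is true on every closed submonoid, and in particular on the endomorphism monoid of any relational structure with domain $X$.

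Often the multiplication leaves no other choice. The pointwise topology is the only Polish group topology on $\Sym(X)$, by a result of Gaughan~\cite{Gaughan}, and the only Polish semigroup topology on $X^X$~\cite{EJMMMP}. Elliott, Jonu\v{s}as, Mitchell, P\'eresse, and Pinsker~\cite{EJMPP} proved the same for the endomorphism monoids of many homogeneous structures. For later developments see~\cite{BE,PS} and the survey~\cite{MP}. In this paper we reprove the three results stated in the introduction of~\cite{EJMPP}, which are Theorems~\ref{A} and~\ref{B} and Corollary~\ref{C} below.

Section~\ref{sec-min} bounds the possible topologies from below. The \emph{Zariski topology} on a monoid $S$ is generated by the sets
\[
\set{s\in S}{t_1st_2\cdots st_k\neq u_1su_2\cdots su_l},\qquad k,l\geq 1,\quad t_i,u_j\in S.
\]
In a Hausdorff semigroup topology, each of these is the set on which two continuous maps differ. So every such topology contains the Zariski topology. The term \emph{arsfacere} is recalled in Definition~\ref{de-ars}.

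\begin{ltheorem}[\cite{EJMPP}]\label{A}
Let $\bA$ be a countable relational structure that is $\omega$-categorical, homogeneous, and arsfacere, and has no algebraicity. If $S$ is a monoid with $\Emb(\bA)\leq S\leq\End(\bA)$, then the Zariski topology of $S$ is the pointwise topology.
\end{ltheorem}

Section~\ref{sec-max} supplies the upper bound, which is the difficult half. Following~\cite{EJMMMP}, a topological semigroup $S$ has \emph{property \textbf{X}} with respect to $G\subseteq S$ if each $s\in S$ can be written as $s=ftg$, with $f,g\in S$ and $t\in G$, in such a way that $f(B\cap G)g$ is a neighbourhood of $s$ whenever $B$ is a neighbourhood of $t$. The amalgamation property in the next theorem is recalled in Definition~\ref{de-sahg}.

\begin{ltheorem}[\cite{EJMPP}]\label{B}
Let $\bX$ be a countable relational structure that is $\omega$-categorical, homogeneous, and homomorphism-homogeneous, and whose age has the strong amalgamation property with homomorphism gluing. Then, in the pointwise topology, $\End(\bX)$ has property \textbf{X} with respect to $\Aut(\bX)$.
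\end{ltheorem}

The two bounds are put together in Section~\ref{sec-unique}.

\begin{lcorollary}[\cite{EJMPP}]\label{C}
The pointwise topology is the only Polish semigroup topology on $\End(\bX)$ when $\bX$ is one of the following:
\begin{enumerate}[\rm (i)]
\item the random graph, with or without loops;
\item the random directed graph, with or without loops;
\item the random partial order, strict or reflexive;
\item $\omega\bK_n$ for $1\leq n<\omega$, with or without loops;
\item $n\bK_\omega$ with loops, for $1\leq n\leq\omega$.
\end{enumerate}
\end{lcorollary}

The only earlier proof of Theorem~\ref{B} known to us is that in~\cite{EJMPP}. It imposes three conditions on the factors $f$ and $g$, and shows in three lemmas that they yield a back-and-forth system. To obtain $f$, it extends amalgamation to infinite structures by compactness, builds a tower of infinite amalgams, and identifies the union with $\bX$. To obtain $g$, it takes the Fra\"iss\'e limit of an auxiliary class of two-sorted structures with a partial function, and identifies both sorts with $\bX$. The graphs $\omega\bK_n$ require a further proof of property \textbf{X}, using wreath products.

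The proof given here constructs no auxiliary structures. We express the hypotheses as one condition on the monoid, the existence of \emph{gluing bases} (Definition~\ref{de-base}), and prove the following.

\begin{ltheorem}\label{D}
Let $X$ be countably infinite, and let $S$ be a closed submonoid of $X^X$ whose group of units $G$ is oligomorphic. If every finite subset of $X$ is contained in a gluing base, then $S$ has property \textbf{X} with respect to $G$.
\end{ltheorem}

The gluing condition says almost verbatim that certain open sets are dense, and $g$ is a point in their intersection. The map $f$ is defined a finite piece at a time. Since only finitely much of $\im(f)$ exists at each stage, only finite sets ever need to be glued. Theorem~\ref{D} implies Theorem~\ref{B}, and it also applies to every structure in Corollary~\ref{C}, including those to which Theorem~\ref{B} does not.

Several ideas are taken from earlier work. Property \textbf{X}, its use in Lemma~\ref{lem-max}, and the criterion behind Lemma~\ref{lem-zariski} come from~\cite{EJMMMP}. Section~\ref{sec-min} is a condensed form of the corresponding arguments in~\cite{EJMPP}, and contains no new idea. The plan of solving $f\alpha g=h$ by back-and-forth is also from~\cite{EJMPP}. Factoring endomorphisms through a fixed map goes back to the gates of Bodirsky, Pinsker, and Pongr\'acz~\cite{BPP}. The property we require of $g$ is a version of the condition \textbf{rth} of~\cite{EJMPP}, and of the universal homogeneous endomorphisms of Pech and Pech~\cite{PP}. Generic endomorphisms were studied by Lockett and Truss~\cite{LT}, and amalgams that are pushouts by Dolinka~\cite{Dolinka}. Realising all one-point extensions at each stage is familiar from Kat\v{e}tov's construction; see~\cite{KM}. Our contribution is Theorem~\ref{D} and its proof. No result of the papers mentioned in this paragraph is assumed. Numbered references to~\cite{EJMPP} are to the arXiv version of March 2022.

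\section{Preliminaries}

\subsection{Functions}
Maps are written on the right and composed from left to right. We write $u\equiv_A v$ if $u$ and $v$ agree on the set $A$. We will use repeatedly that $u\equiv_A v$ implies $uk\equiv_A vk$ for every $k$, and implies $ku\equiv_B kv$ whenever $(B)k\subseteq A$. The sets $\set{v}{v\equiv_A u}$, with $A$ finite, form a neighbourhood basis at $u$. Topological terms refer to the pointwise topology unless another is named.

If $G$ is a permutation group on $X$, then $G_A$ is the pointwise stabiliser of $A$. The group $G$ is \emph{oligomorphic} if it has finitely many orbits on $X^k$ for every $k$. In that case $G_A$ has finitely many orbits on $X$ for every finite $A$. If $S$ is a closed submonoid of $X^X$, then its group of units is closed in $\Sym(X)$, and so is a Polish group.

\subsection{Structures}
Structures are relational, and $X$ denotes the domain of $\bX$. Apart from members of ages, which are finite, all structures are countably infinite. The monoids of endomorphisms, self-embeddings, and automorphisms of $\bX$ are $\End(\bX)$, $\Emb(\bX)$, and $\Aut(\bX)$.

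By the Ryll-Nardzewski theorem~\cite{Hodges}, $\bX$ is $\omega$-categorical if and only if $\Aut(\bX)$ is oligomorphic. Such a structure has only countably many distinct relations, so we may take its signature to be countable. It has \emph{no algebraicity} if, for every finite $F$, all orbits of $\Aut(\bX)_F$ outside $F$ are infinite.

\subsection{Homogeneity}
The \emph{age} of $\bX$ is the class of finite structures that embed in $\bX$. We call $\bX$ \emph{homogeneous} if isomorphisms between its finite substructures extend to automorphisms, and \emph{homomorphism-homogeneous}~\cite{CN} if homomorphisms between its finite substructures extend to endomorphisms.

The structures in Corollary~\ref{C}(i)--(iii) are the homogeneous structures whose ages consist of all finite graphs, directed graphs, and partial orders, respectively. As in~\cite{EJMPP}, a directed graph may have edges in both directions between two vertices, and ``with loops'' means that every vertex has a loop. The graph $n\bK_m$ is the disjoint union of $n$ complete graphs on $m$ vertices. All the structures in Corollary~\ref{C} are homogeneous and $\omega$-categorical. Those outside (iv) have no algebraicity, since their ages have strong amalgamation~\cite[(2.15)]{Cameron}.

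\section{Minimal topologies}\label{sec-min}

In this section we prove Theorem~\ref{A} and the lower bound in Corollary~\ref{C}. We begin with a standard consequence of compactness.

\begin{lem}\label{lem-compact}
Let $\bA$ be $\omega$-categorical, and let $\Sigma$ be a set of first-order formulas in countably many variables, involving finitely many parameters from $A$ altogether. If every finite subset of $\Sigma$ has a solution in $\bA$, then so does $\Sigma$.
\end{lem}

\begin{proof}
The expansion of $\bA$ by the parameters is $\omega$-categorical. By the compactness and L\"owenheim--Skolem theorems, $\Sigma$ has a solution in a countable model of the theory of this expansion, and that model is isomorphic to the expansion.
\end{proof}

We apply this with one variable for each value of an unknown map $A\to A$. That such a map is an embedding is expressed by a set of quantifier-free formulas.

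\begin{lem}[cf. Lemma 5.3 in \cite{EJMMMP}]\label{lem-zariski}
Let $\bA$ be $\omega$-categorical with no algebraicity, and let $\Emb(\bA)\leq S\leq\End(\bA)$. Suppose that for each $a\in A$ there are $\gamma_1,\dots,\gamma_n\in S$ such that
\begin{equation}\label{eq-locate}
\im(\gamma_1s)\cap\dots\cap\im(\gamma_ns)=\{(a)s\}\quad\text{for all } s\in S.
\end{equation}
Then the Zariski topology of $S$ is the pointwise topology.
\end{lem}

\begin{proof}
Let $a,b\in A$. There are $\alpha,\beta\in\Emb(\bA)$ that differ at $b$ and nowhere else. Indeed, on a finite set $F$ containing $b$, this is achieved by the identity and an element of $\Aut(\bA)_{F\setminus\{b\}}$ that moves $b$, and so Lemma~\ref{lem-compact} applies. For any map $k$ we have $k\alpha\neq k\beta$ if and only if $b\in\im(k)$. Hence~\eqref{eq-locate} gives
\[
U_{a,b}\cap S=\bigcap_{i=1}^n\set{s\in S}{\gamma_is\alpha\neq\gamma_is\beta},
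\]
which is Zariski open. The other inclusion holds because the pointwise topology is a Hausdorff semigroup topology.
\end{proof}

\begin{de}[\cite{EJMPP}]\label{de-ars}
A structure $\bA$ is \emph{arsfacere} if one of its relations $E$, of arity $n$ say, contains no constant tuple and has the following property. Whenever finite sets $F_1,\dots,F_n\subseteq A$ contain a point $a$ and are otherwise pairwise disjoint, there is an injection $e\colon F_1\cup\dots\cup F_n\to A$ that is an embedding on each $F_i$, and such that for all choices of $x_i\in F_i\setminus\{a\}$ some permutation of $((x_1)e,\dots,(x_n)e)$ lies in $E$.
\end{de}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix $a\in A$. We claim that there are $\gamma_1,\dots,\gamma_n\in\Emb(\bA)$ fixing $a$ such that, for all $x_1,\dots,x_n\in A\setminus\{a\}$, some permutation of $((x_1)\gamma_1,\dots,(x_n)\gamma_n)$ lies in $E$.

By Lemma~\ref{lem-compact}, it is enough to find such embeddings on a finite set $F$ containing $a$. As there is no algebraicity, the points of $F\setminus\{a\}$ can be moved out of any given finite set one at a time, by automorphisms fixing $a$ and the points already placed. So there are $\delta_1,\dots,\delta_n\in\Aut(\bA)_{\{a\}}$ such that the sets $F_i=(F)\delta_i$ meet pairwise in $\{a\}$. Take $e$ as in Definition~\ref{de-ars}. By homogeneity we may compose $e$ with an automorphism so that it fixes $a$. The restrictions of the maps $\delta_ie$ to $F$ are then as required, which proves the claim.

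Let $s\in S$. Certainly $(a)s$ belongs to every $\im(\gamma_is)$. If some $c\neq(a)s$ did too, then $c=(x_i)\gamma_is$ for some $x_1,\dots,x_n\neq a$. Since $s$ preserves $E$, it would follow that $(c,\dots,c)\in E$, which is impossible. Thus~\eqref{eq-locate} holds, and Lemma~\ref{lem-zariski} applies.
\end{proof}

\begin{prop}\label{prop-min}
For every structure $\bX$ in Corollary~\ref{C}, the Zariski topology of $\End(\bX)$ is the pointwise topology.
\end{prop}

\begin{proof}
Fix $a\in X$. Outside case (iv) it suffices to verify~\eqref{eq-locate}. If $\bX$ has loops, then the constant map with value $a$ is an endomorphism, and it satisfies~\eqref{eq-locate} on its own.

Suppose that $\bX$ is one of (i)--(iii) without loops. We choose a set $K$ containing $a$, any two distinct points of which are related, and endomorphisms $\gamma_1,\gamma_2$ into $K$ that fix $a$ and whose images meet only in $a$.
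\begin{itemize}
\item In (i) and (ii), let $K$ be an infinite set with edges in both directions between all distinct points. Every injection $X\to K$ is then an endomorphism.
\item In (iii), let $K$ be a copy of $(\Q,<)$, and take two dense subsets of $K$ that meet exactly in $a$. Embed a linear extension of $\bX$ in each of them, sending $a$ to $a$.
\end{itemize}
As there are no loops, every endomorphism is injective on $K$, and~\eqref{eq-locate} follows.

Finally let $\bX=\omega\bK_n$, with or without loops, and let $b\in X$. Let $C$ and $D$ be the components of $a$ and $b$, and let $D'\neq D$ be a component. Let $\gamma$ fix $C$ pointwise and map every other component bijectively onto $C$. Let $\delta$ fix $D$ pointwise and map every other component bijectively onto $D'$. The product $\gamma s\delta$ is determined by its restriction $C\to D\cup D'$, so it takes values in a finite set $T$ as $s$ ranges over $\End(\bX)$. Also $(a)s=b$ if and only if $(a)\gamma s\delta=b$. Hence $U_{a,b}\cap\End(\bX)$ is the intersection of the finitely many Zariski open sets $\set{s}{\gamma s\delta\neq t}$ with $t\in T$ and $(a)t\neq b$.
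\end{proof}

\section{Property \textbf{X} and maximal topologies}\label{sec-max}

Throughout this section $X$ is countably infinite, $S$ is a closed submonoid of $X^X$, and $G$ is the group of units of $S$. We first recall why property \textbf{X} gives an upper bound.

\begin{lem}[cf. Theorem 3.1 in \cite{EJMMMP}]\label{lem-max}
Suppose that $S$ has property \textbf{X} with respect to $G$.
\begin{enumerate}[\rm (i)]
\item A homomorphism from $S$ to a topological semigroup is continuous if its restriction to $G$ is continuous.
\item No Polish semigroup topology on $S$ properly contains the pointwise topology.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\theta$ be the homomorphism, write $s=ftg$ as in property \textbf{X}, and let $V$ be a neighbourhood of $(s)\theta$. The map $\alpha\mapsto(f\alpha g)\theta=(f)\theta\,(\alpha)\theta\,(g)\theta$ is continuous on $G$. So $t$ has a neighbourhood $B$ such that $\theta$ maps $f(B\cap G)g$ into $V$, and $f(B\cap G)g$ is a neighbourhood of $s$.

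(ii) Let $\T$ be a Polish semigroup topology containing the pointwise topology, and let $\theta\colon S\to(S,\T)$ be the identity map. The inverse of a continuous bijection between Polish spaces is Borel~\cite[15.2]{Kechris}, so $\theta$ is Borel. A Borel map between Polish spaces has a continuous restriction to some comeagre set~\cite[8.38]{Kechris}, so the restriction of $\theta$ to some comeagre subset $C$ of $G$ is continuous. Suppose that $t_k\to t$ in $G$. Choose $u$ in the comeagre set $Ct^{-1}\cap\bigcap_k Ct_k^{-1}$. Then $ut_k\to ut$ within $C$, and hence in $\T$. Multiplying by $u^{-1}$ shows that $t_k\to t$ in $\T$. So $\theta$ is continuous on $G$, and by (i) it is continuous on $S$.
\end{proof}

\subsection{A sufficient condition for property \textbf{X}}

\begin{de}\label{de-base}
A finite set $A\subseteq X$ is a \emph{gluing base} if for every finite $B\subseteq X$ there is $\gamma\in G_A$ with the following property: for all $u,v\in S$ with $u\equiv_A v$, there is $w\in S$ such that
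\[
w\equiv_B u\quad\text{and}\quad\gamma w\equiv_B v.
\]
\end{de}

Thus elements of $S$ can be prescribed independently on $B$ and on its copy $(B)\gamma$, provided that the prescriptions agree on $A$. We use the definition in the following translated form.

\begin{lem}\label{lem-glue}
Let $A$ be a gluing base, let $B,C\subseteq X$ be finite, and let $\varphi\in G$. Then there is $\psi\in G$ with $\psi\equiv_A\varphi$ and the following property: for all $u,v\in S$ with $\varphi u\equiv_A v$, there is $w\in S$ such that $w\equiv_C u$ and $\psi w\equiv_B v$.
\end{lem}

\begin{proof}
Take $\gamma$ as in Definition~\ref{de-base} for the set $B\cup(C)\varphi^{-1}$, and put $\psi=\gamma\varphi$. If $w_0$ is the element that the definition provides for the pair $\varphi u,v$, then $w=\varphi^{-1}w_0$ is as required.
\end{proof}

We first find the right-hand factor. Call $g\in S$ \emph{rich} if, for every gluing base $A$, every finite $B\subseteq X$, and all $\varphi\in G$ and $v\in S$ with $\varphi g\equiv_A v$, there is $\psi\in G$ such that $\psi\equiv_A\varphi$ and $\psi g\equiv_B v$.

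\begin{lem}\label{lem-g}
The rich elements are dense in $S$.
\end{lem}

\begin{proof}
For $A,B,\varphi,v$ as above, let $O$ be the set of those $g\in S$ such that either $\varphi g\not\equiv_A v$, or $\psi g\equiv_B v$ for some $\psi\in G$ with $\psi\equiv_A\varphi$. This set is open. It is also dense: if $u\in S\setminus O$ and $C$ is finite, then $\varphi u\equiv_A v$, and Lemma~\ref{lem-glue} gives $w\in O$ with $w\equiv_C u$. Since $O$ depends only on $A$, $B$, and the restrictions of $\varphi$ and $v$ to $A\cup B$, there are only countably many such sets. Their intersection is the set of rich elements, and it is dense by the Baire category theorem.
\end{proof}

Next we find the left-hand factor. For the rest of this subsection we assume the hypotheses of Theorem~\ref{D}, and fix gluing bases $A_0\subseteq A_1\subseteq\cdots$ with union $X$.

\begin{lem}\label{lem-f}
There are $f\in S$, with $f\equiv_{A_0}\id$, and finite sets $Y_0\subseteq Z_0\subseteq Y_1\subseteq Z_1\subseteq\cdots$, with union $X$, such that the following hold for every $n$:
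\begin{enumerate}[\rm (i)]
\item $(A_n)f\subseteq Y_n$;
\item $Z_n$ is a gluing base that meets every orbit of $G_{Y_n}$ on $X$;
\item if $u,h\in S$ and $fu\equiv_{A_n}h$, then there is $w\in S$ with $w\equiv_{Z_n}u$ and $fw\equiv_{A_{n+1}}h$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\varphi_0=\id$ and $Y_0=A_0$, and suppose that $\varphi_n\in G$ and $Y_n$ have been defined. Since $G_{Y_n}$ has finitely many orbits on $X$, there is a set $Z_n\supseteq Y_n\cup A_n$ satisfying (ii). Let $\varphi_{n+1}$ be the element $\psi$ given by Lemma~\ref{lem-glue} for
\[
A=A_n,\qquad B=A_{n+1},\qquad C=Z_n,\qquad\varphi=\varphi_n,
\]
and put $Y_{n+1}=Z_n\cup(A_{n+1})\varphi_{n+1}$.

As $\varphi_{n+1}\equiv_{A_n}\varphi_n$, the sequence $(\varphi_n)$ converges to some $f\in S$, and $f\equiv_{A_n}\varphi_n$ for all $n$. Now (i) holds by the choice of $Y_n$, and (iii) by the choice of $\varphi_{n+1}$.
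\end{proof}

With $f$, $Y_n$, and $Z_n$ as in Lemma~\ref{lem-f}, every approximate factorisation can be corrected to an exact one.

\begin{lem}\label{lem-factor}
Let $g\in S$ be rich, and suppose that $h\in S$ and $\alpha_m\in G$ satisfy $f\alpha_mg\equiv_{A_m}h$ for some $m$. Then $f\alpha g=h$ for some $\alpha\in G$ with $\alpha\equiv_{Y_m}\alpha_m$.
\end{lem}

\begin{proof}
Enumerate $X$ as $x_m,x_{m+1},\dots$. Given $n\geq m$ and $\alpha_n\in G$ with $f\alpha_ng\equiv_{A_n}h$, we find $\alpha_{n+1}\in G$ such that
\begin{equation}\label{eq-step}
\alpha_{n+1}\equiv_{Y_n}\alpha_n,\qquad x_n\in(Z_n)\alpha_{n+1},\qquad f\alpha_{n+1}g\equiv_{A_{n+1}}h.
\end{equation}
By (ii), there is $\delta\in G_{Y_n}$ with $(x_n)\alpha_n^{-1}\in(Z_n)\delta$. Put $\beta=\delta\alpha_n$, so that $\beta\equiv_{Y_n}\alpha_n$ and $x_n\in(Z_n)\beta$. By (i), we still have $f\beta g\equiv_{A_n}h$. So (iii) gives $w\in S$ with
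\[
w\equiv_{Z_n}\beta g\quad\text{and}\quad fw\equiv_{A_{n+1}}h.
\]
Since $g$ is rich and $Z_n$ is a gluing base, there is $\alpha_{n+1}\in G$ with
\[
\alpha_{n+1}\equiv_{Z_n}\beta\quad\text{and}\quad\alpha_{n+1}g\equiv_{Y_{n+1}}w.
\]
The first of these relations gives the first two parts of~\eqref{eq-step}. The second, together with (i), gives $f\alpha_{n+1}g\equiv_{A_{n+1}}fw\equiv_{A_{n+1}}h$.

By~\eqref{eq-step}, the sequence $(\alpha_n)$ converges to an injective map $\alpha$ with $\alpha\equiv_{Y_n}\alpha_n$ for all $n\geq m$. As $Z_n\subseteq Y_{n+1}$, every $x_n$ lies in $\im(\alpha)$. So $\alpha$ is a permutation, and $\alpha\in G$ because $G$ is closed in $\Sym(X)$. Finally, by (i), $f\alpha g\equiv_{A_n}f\alpha_ng\equiv_{A_n}h$ for all $n\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $s\in S$. By Lemma~\ref{lem-g}, there is a rich $g$ with $g\equiv_{A_0}s$, and hence $fg\equiv_{A_0}s$. Lemma~\ref{lem-factor}, with $m=0$ and $\alpha_0=\id$, gives $t\in G$ with $ftg=s$.

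Any neighbourhood $B$ of $t$ contains $\set{k\in S}{k\equiv_{Y_m}t}$ for some $m$. If $h\in S$ and $h\equiv_{A_m}s$, then $ftg\equiv_{A_m}h$. Lemma~\ref{lem-factor}, with $\alpha_m=t$, then shows that $h\in f(B\cap G)g$. Thus $f(B\cap G)g$ is a neighbourhood of $s$.
\end{proof}

\subsection{Strong amalgamation with homomorphism gluing}

\begin{de}[\cite{EJMPP}]\label{de-sahg}
A class $\mathcal C$ of finite structures has the \emph{strong amalgamation property with homomorphism gluing} if any embeddings $e_1\colon\bA\to\mathbb B_1$ and $e_2\colon\bA\to\mathbb B_2$ in $\mathcal C$ can be completed by embeddings $f_i\colon\mathbb B_i\to\mathbb D$, with $\mathbb D\in\mathcal C$, so that:
\begin{enumerate}[\rm (i)]
\item $e_1f_1=e_2f_2$ and $\im(f_1)\cap\im(f_2)=\im(e_1f_1)$;
\item a partial map $p$ from $\mathbb D$ to a member of $\mathcal C$, defined at least on $\im(e_1f_1)$, is a homomorphism whenever $f_1p$ and $f_2p$ are.
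\end{enumerate}
\end{de}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{D}, it suffices to show that every finite $A\subseteq X$ is a gluing base for $\End(\bX)$. Let $B$ be finite; we may assume that $A\subseteq B$. Amalgamate two copies of $B$ over $A$ as in Definition~\ref{de-sahg}. By homogeneity, we may suppose that $\mathbb D$ is a substructure of $\bX$, that $f_1$ is the inclusion of $B$, and that $f_2$ is the restriction of an automorphism $\gamma$. Then $\gamma$ fixes $A$ pointwise and $B\cap(B)\gamma=A$.

If $u,v\in\End(\bX)$ and $u\equiv_A v$, then there is a map $p$ on $B\cup(B)\gamma$ that agrees with $u$ on $B$ and with $\gamma^{-1}v$ on $(B)\gamma$. It is a homomorphism by Definition~\ref{de-sahg}(ii), and so it extends to some $w\in\End(\bX)$. Then $w\equiv_B u$ and $\gamma w\equiv_B v$.
\end{proof}

\subsection{Application of the sufficient condition}

\begin{prop}\label{prop-X}
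For every structure $\bX$ in Corollary~\ref{C}, the monoid $\End(\bX)$ has property \textbf{X} with respect to $\Aut(\bX)$.
\end{prop}

\begin{proof}
In cases (i)--(iii) we check the hypotheses of Theorem~\ref{B}. For homomorphism-homogeneity, it is enough to extend a finite partial homomorphism to one more point $x$.

\medskip\noindent\textbf{(i) and (ii).}
The amalgam that adds no edges satisfies Definition~\ref{de-sahg}. A finite partial homomorphism is extended by sending $x$ to a vertex joined in both directions to all earlier values.

\medskip\noindent\textbf{(iii).}
The usual amalgam of two partial orders over their intersection $A$ is the transitive closure of their union. Each comparability it adds passes through a point of $A$, so it satisfies Definition~\ref{de-sahg}. To extend a finite partial homomorphism to $x$, let $L$ and $U$ be the sets of its values at points below and above $x$, respectively. If $L\cap U\neq\varnothing$, which can only happen in the reflexive case, send $x$ to a point of $L\cap U$. Otherwise every point of $L$ is strictly below every point of $U$, and we send $x$ to a point between them.

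\medskip\noindent\textbf{(iv) and (v).}
Here we apply Theorem~\ref{D}. Any finite set is contained in a finite set $A$ that is a union of components if the components are finite, and that meets every component if there are only finitely many. We show that such a set $A$ is a gluing base.

Let $B\supseteq A$ be finite. There is $\gamma\in\Aut(\bX)_A$ such that $B\cap(B)\gamma=A$ and every component meeting both $B$ and $(B)\gamma$ meets $A$. To obtain it, move the components that meet $B$ but not $A$ to components missing $B$, and inside each infinite component meeting $A$ move the points of $B\setminus A$ off $B$.

Given endomorphisms $u\equiv_A v$, let $w$ agree with $\gamma^{-1}v$ on $(B)\gamma$ and on all components missing $B$, and with $u$ elsewhere. Then $w\equiv_B u$ and $\gamma w\equiv_B v$. It remains to see that $w$ is a homomorphism on each component $K$. If $K$ misses $B$ or $(B)\gamma$, then $w$ agrees on $K$ with $\gamma^{-1}v$ or with $u$. Otherwise $K$ contains some $a\in A$. In case (iv), $K\subseteq A$ and so $w\equiv_K u$. In case (v), both $u$ and $\gamma^{-1}v$ send $K$ into the component of $(a)u$, and every map into a complete graph with loops is a homomorphism.
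\end{proof}

\begin{rem}
For $2\leq n<\omega$, case (v) cannot be deduced from Theorem~\ref{B}, although the proof of~\cite[Corollary 4.14]{EJMPP} does so. Let $A$ meet exactly $n-1$ components, and amalgamate over $A$ two extensions by points $b$ and $c$ that are adjacent to no point of $A$. In every amalgam $b$ and $c$ lie in the remaining component. The map that fixes $A\cup\{b\}$ and sends $c$ into $A$ is then a homomorphism on both sides but not on their union. Proposition~\ref{prop-X} shows that the conclusion holds nevertheless. The proof of~\cite[Theorem 5.3]{EJMPP} contains a separate argument that also gives the upper bound for these structures.
\end{rem}

\section{Uniqueness}\label{sec-unique}

\begin{proof}[Proof of Corollary~\ref{C}]
Let $\T$ be a Polish semigroup topology on $\End(\bX)$. Being Hausdorff, $\T$ contains the Zariski topology, which is the pointwise topology by Proposition~\ref{prop-min}. By Proposition~\ref{prop-X} and Lemma~\ref{lem-max}(ii), the inclusion is an equality.
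\end{proof}

Proposition~\ref{prop-X} and Lemma~\ref{lem-max}(i) also give the transfer principle on which the automatic continuity results of~\cite{EJMPP} rest. For each structure in Corollary~\ref{C}, if every homomorphism from $\Aut(\bX)$ to a second countable topological semigroup is continuous, then the same is true of $\End(\bX)$.

\end{document}
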